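\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{question}{Question}
\newtheorem*{theoremone}{Theorem 1}
\newtheorem*{theoremtwo}{Theorem 2}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ent}{H}
\DeclareMathOperator{\KL}{KL}

\title{A sharp enumeration theorem for hereditary properties\\ in finite relational languages}
\author{Claude}
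\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\calL$ be a finite relational language of maximum arity $r\geq 2$, and let $\calH$ be a hereditary $\calL$-property. Terry proved that the number of members of $\calH$ with domain $[n]$ is $|\calH_n|=\pi(\calH)^{\binom nr}2^{o(n^r)}$. Here $\pi(\calH)$ is the limit of $\ex(m,\calH)^{1/\binom mr}$, and $\ex(m,\calH)$ is the largest size of a product family on $m$ points inside $\calH$. We prove the optimal finite form of this theorem: for a constant $C$ depending only on $\calL$,
\[
|\calH_n|\leq \ex(m,\calH)^{\binom nr/\binom mr}\exp(Cn^{r-1})\qquad\text{whenever } n\geq \exp(Cm^{r-1}).
\]
Both the error term and the range of $n$ are best possible up to the value of $C$. When $\calH$ is defined by finitely many forbidden substructures, we also show that an error term $O(n^{\alpha})$ in $\log\ex(n,\calH)$, with $\alpha\geq r-1$, gives the same error term in $\log|\calH_n|$ up to logarithmic factors. For example, there are $2^{\ex(n,K_k^{(r)})+n^{r-1}(\log n)^{O(1)}}$ $r$-uniform hypergraphs on $[n]$ with no clique of size $k$. For general hereditary properties this transfer fails, and we determine the exact order of the loss. The proofs use entropy, and need no container, regularity or removal lemma.
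\end{abstract}

\section{Introduction}

Many enumeration theorems say that a hereditary class of finite structures is not much larger than its largest subfamily in which choices can be made independently. This paper asks how accurate that principle is, and how large the structures must be before it applies. We answer both questions for arbitrary finite relational languages.

\subsection{Background}

Let $\calL$ be a finite relational language of maximum arity $r\geq 2$. A \emph{hereditary $\calL$-property} is a nonempty class $\calH$ of finite $\calL$-structures which is closed under isomorphism and substructures. We write $\calH_n$ for the set of its members with domain $[n]$, and call $\calH$ \emph{non-trivial} if $\calH_n\neq\emptyset$ for all $n$.

The leading term of $\log|\calH_n|$ was found for graphs by Alekseev \cite{Al} and by Bollob\'as and Thomason \cite{BT}, and for hypergraphs by Dotson and Nagle \cite{DN} and by Ishigami \cite{Is}. Terry \cite{Te} treated all finite relational languages. She defined an extremal number $\ex(m,\calH)$, which we recall in Section \ref{sec:boxes}, and showed that $\ex(m,\calH)^{1/\binom mr}$ decreases to a limit $\pi(\calH)$. Her main theorem \cite[Theorem 3]{Te} states that every non-trivial $\calH$ satisfies
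\begin{equation}\label{eq:terry}
|\calH_n|=\pi(\calH)^{\binom nr}2^{o(n^r)}.
\end{equation}
The proof combines hypergraph containers \cite{BMS,ST} with a removal lemma, and gives no estimate for the term $o(n^r)$. Similar results for colored graphs and hypergraphs were found independently by Falgas-Ravry, O'Connell and Uzzell \cite{FOU}, who combine containers with averaging over subsets of a fixed size.

Better error terms are known in special cases. Alon, Balogh, Bollob\'as and Morris \cite{ABBM} replaced $o(n^2)$ by $O(n^{2-\epsilon})$ for graph properties, and Terry \cite{Te2} replaced $o(n^r)$ by $O(n^{r-\epsilon})$ when $\pi(\calH)=1$. In both results $\epsilon$ depends on $\calH$. For hypergraphs omitting a fixed $F$, Ferber, McKinley and Samotij \cite{FMS} showed, under a mild condition on $\alpha$, that a Tur\'an number $O(n^\alpha)$ implies a count of $2^{O(n^\alpha)}$.

\subsection{Summary of Results}

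Our main theorem is a finite inequality which is uniform over all hereditary properties.

\begin{theoremone}[Enumeration]
There is $C=C(\calL)$ such that for every hereditary $\calL$-property $\calH$, every $m>r$, and every $n\geq\exp(Cm^{r-1})$,
\[
|\calH_n|\leq \ex(m,\calH)^{\binom nr/\binom mr}\exp(Cn^{r-1}).
\]
\end{theoremone}

Letting $m\to\infty$ recovers \eqref{eq:terry}. Theorem \ref{thm:sharp} shows that the statement is optimal in every language. The term $Cn^{r-1}$ cannot be replaced by $o(n^{r-1})$, even for fixed $m$. Moreover, there is $c>0$ such that for $n\leq \exp(cm^{r-1})$ the inequality can fail by a factor $2^{\Omega(n^r)}$.

To discuss the error in \eqref{eq:terry}, define for non-trivial $\calH$
\[
\Delta(n)=\log\ex(n,\calH)-\binom nr\log\pi(\calH),\qquad D(n)=\log|\calH_n|-\binom nr\log\pi(\calH).
\]
Then $0\leq\Delta(n)\leq D(n)$, and \eqref{eq:terry} says that $D(n)=o(n^r)$. Suppose $\Delta(n)=O(n^{r-\gamma})$, where $0<\gamma\leq 1$. Theorem \ref{thm:main} gives $D(n)=O(n^r/(\log n)^{\gamma/(r-1)})$, and Theorem \ref{thm:slow} shows that this order is attained for every $r$ and $\gamma$. In particular, the bound $|\calH_n|\leq\ex(n,\calH)2^{O(n^{r-\epsilon})}$ is false in general, already for binary languages. Finitely many forbidden substructures give a much better result.

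\begin{theoremtwo}[informal]
If $\calH$ is defined by finitely many forbidden substructures, then a bound $\Delta(n)=O(n^\alpha)$ with $\alpha\geq r-1$ implies $D(n)\leq n^{\alpha}(\log n)^{O(1)}$.
\end{theoremtwo}

One can often bound $\Delta(n)$ without knowing $\pi(\calH)$. For instance, the number of $K_k^{(r)}$-free $r$-uniform hypergraphs on $[n]$ is $2^{\ex(n,K_k^{(r)})+o(n^r)}$ by a theorem of Nagle, R\"odl and Schacht \cite{NRS}. Corollary \ref{cor:cliques} reduces the error to $n^{r-1}(\log n)^{O(1)}$. For comparison, the bound on the logarithm of the number of containers in \cite[Theorem 6]{Te} already exceeds $n^{r-1}$ by a power of $n$.

Our starting point is the entropy method of Kozma, Meyerovitch, Peled and Samotij \cite{KMPS} for the volume of the metric polytope. They condition on all distances to a small set of points, show that the remaining distances become almost independent, and compare a product distribution on a triangle with the largest box in the polytope. Lemma \ref{lem:cond}, and the use of \eqref{eq:KL} to obtain a difference inequality for conditional entropies, are adapted from their paper. We add three ingredients: a way to round distributions to sets without losing entropy (Lemma \ref{lem:palette}), a second moment argument which reaches the optimal range of $m$ (Proposition \ref{prop:general}), and a rigidity argument which makes the error independent of $m$. Theorem \ref{thm:width} also uses a standard argument about CNF formulas with many solutions, which we learned from the work of Hirsch \cite{Hi} and Trevisan \cite{Tr}.

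\subsection{Conclusion}

These results identify the scale at which the extremal problem controls the counting problem. For a general hereditary property, $|\calH_n|$ is controlled by extremal structures on about $(\log n)^{1/(r-1)}$ points, and larger ones do not suffice. With finitely many forbidden substructures one can use up to $n/(\log n)^{O(1)}$ points. We do not determine the best power of the logarithm in Theorem \ref{thm:width}, although we show that some logarithmic factor is needed.

\section{Preliminaries}

\subsection{Notation and Setup}

{\bf Throughout, $\calL$ is a finite relational language of maximum arity $r\geq2$, and $\calH$ is a hereditary $\calL$-property.} Logarithms are natural unless a base is shown, and $t_+=\max\{t,0\}$. Domains of structures are finite subsets of $\mathbb N$, and $G[S]$ is the substructure of $G$ induced on $S$. The letter $e$ always denotes an $r$-element set.

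\begin{definition}
Let $G$ be an $\calL$-structure with domain $V$. The \emph{base} of $G$ records which relations hold on the tuples with fewer than $r$ distinct entries. For $e\in\binom Vr$, the \emph{color} $G_e$ records which relations hold on the $r!$ enumerations of $e$.
\end{definition}

By listing $e$ in increasing order, we identify its possible colors with a fixed set $Q$. Let $q=|Q|$. Then $q\geq4$, and $q$ depends only on $\calL$. The base and the colors can be prescribed independently, and together they determine $G$. There are $\exp(O(n^{r-1}))$ bases on $[n]$.

\subsection{Entropy}

We write $\Ent$ for Shannon entropy. We use the chain rule, subadditivity, and the fact that conditioning does not increase entropy. For distributions $\nu,\mu$ on a finite set, let $\KL(\nu\|\mu)=\sum_z\nu(z)\log(\nu(z)/\mu(z))$. If $\nu(\calA)=1$, then Jensen's inequality gives
\begin{equation}\label{eq:KL}
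\KL(\nu\|\mu)\geq-\log\mu(\calA)\geq 1-\mu(\calA).
\end{equation}
The \emph{total correlation} of a random vector $(X_i)$ is $\sum_i\Ent(X_i)-\Ent((X_i)_i)$. It equals $\KL(\nu\|\mu)$, where $\nu$ is the law of the vector and $\mu$ is the product of its marginals.

\subsection{Conditioning a random member of $\calH_n$}\label{sec:cond}

Suppose $\calH_n\neq\emptyset$, and let $G$ be a uniformly random element of $\calH_n$. For $Y\subseteq[n]$, let $Z_Y$ consist of the base of $G$ and the colors $G_e$ of all $e$ which meet $Y$. For $0\leq y\leq n-r$, set
\[
a(y)=\Ent(G_e\mid Z_Y),\qquad\text{where }|Y|=y\text{ and }e\cap Y=\emptyset.
\]
This does not depend on the choice of $Y$ and $e$, because $\calH$ is closed under isomorphism. The function $a$ is non-increasing, with values in $[0,\log q]$.

\begin{lemma}\label{lem:cond}
The following hold.
\begin{enumerate}[(a)]
\item For $0\leq x\leq n-r$,
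\[
\log|\calH_n|\leq \Ent(Z_{[x]})+\sum_{z=x}^{n-r}\binom{n-z-1}{r-1}a(z).
\]
The binomial coefficients here sum to $\binom{n-x}r$, and $\Ent(Z_\emptyset)=O(n^{r-1})$.
\item Let $Y,W\subseteq[n]$ be disjoint, with $|Y|=y$, $|W|=M\geq r$ and $y+M\leq n-r$. Let $\tau$ be the total correlation of the conditional law of $(G_e)_{e\subseteq W}$ given $Z_Y$. Then $\E\tau\leq\binom Mr(a(y)-a(y+M))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $Z_{[z+1]}$ is obtained from $Z_{[z]}$ by adding the colors of the $\binom{n-z-1}{r-1}$ sets with least element $z+1$, and $Z_{[n-r+1]}$ determines $G$. So (a) follows from the chain rule and subadditivity.

For (b), let $e\subseteq W$. Then $Z_{Y\cup(W\setminus e)}$ determines $Z_Y$ and the colors of all other $r$-subsets of $W$. By the chain rule,
\[
\Ent((G_e)_{e\subseteq W}\mid Z_Y)\geq\binom Mr a(y+M-r)\geq\binom Mr a(y+M).
\]
On the other hand, $\sum_{e\subseteq W}\Ent(G_e\mid Z_Y)=\binom Mra(y)$.
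\end{proof}

\section{Templates and palettes}\label{sec:boxes}

In this section we recall the extremal number of \cite{Te}, and attach a random template to a random member of $\calH_n$.

\subsection{Templates and boxes}

In the terminology of \cite{Te}, an \emph{$\calH$-random template} on $V$ assigns to each $e\in\binom Vr$ a nonempty set of \emph{choices}, which are structures with domain $e$. The requirement is that whenever one choice is selected for each $e$, some member of $\calH$ with domain $V$ induces all the selected structures. The members obtained in this way are the \emph{full subpatterns} of the template. The \emph{extremal number} $\ex(m,\calH)$ is the largest number of full subpatterns of an $\calH$-random template on $[m]$, or $0$ if there is no such template.

\begin{definition}
A \emph{box} $T$ on $V$ consists of a base on $V$ and a nonempty \emph{palette} $U_e\subseteq Q$ for each $e\in\binom Vr$. Its \emph{members} are the structures with this base in which each $e$ has a color from $U_e$. Its \emph{size} is $\prod_e|U_e|$. It is \emph{admissible} if all its members are in $\calH$. Its restriction to $S\subseteq V$ is denoted by $T[S]$.
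\end{definition}

\begin{observation}
If $m>r$, then $\ex(m,\calH)$ is the largest size of an admissible box on $[m]$.
\end{observation}

\begin{proof}
An admissible box defines an $\calH$-random template whose full subpatterns are its members. Conversely, consider an $\calH$-random template on $[m]$. A proper subset $J$ of an $r$-set $e$ lies in another $r$-set $e'$, and every choice for $e$ must agree on $J$ with any fixed choice for $e'$. So all full subpatterns have the same base, and they form an admissible box.
\end{proof}

When $m>r$ and $\calH_m\neq\emptyset$, set
\[
b(m)=\binom mr^{-1}\log\ex(m,\calH)\in[0,\log q].
\]
For non-trivial $\calH$, the sequence $b(m)$ is non-increasing and tends to $\log\pi(\calH)$; see \cite[Theorem 2]{Te} and its proof.

\subsection{Random palettes}

Let $q^2\leq L\leq\infty$. Define $g(0)=0$ and
\[
g(t)=\min\bigl\{1,\ Lt,\ q^2t(1+\log(1/t))\bigr\}\qquad(0<t\leq1).
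\]
This function is non-decreasing, and $g(t)\geq\min\{1,q^2t\}\geq t$. The \emph{random palette} of a distribution $p$ on $Q$, with parameter $L$, is
\[
U=\{c\in Q: g(p(c))\geq\theta\},\qquad\text{where $\theta$ is uniform in }(0,1].
\]

\begin{lemma}\label{lem:palette}
The set $U$ is nonempty. To each of its possible values one can assign a distribution $\kappa_U$ with support $U$ so that the following hold.
\begin{enumerate}[(a)]
\item $\E\kappa_U=p$.
\item The number $w=\min_{c\in U}\kappa_U(c)$ is at least $1/L$. For each $R\geq1$ we have $\E w^{-R}\leq K$, where $K$ depends only on $q$ and $R$.
\item $\E\log|U|\geq\Ent(p)-q\exp(-L/q)$.
\item If $c$ has law $p$ and is independent of $U$, then $\Prob(c\notin U)\leq q\,\Prob(|U|\neq\ell)$ for every $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $Q$ with $[q]$ so that $p_1\geq\dots\geq p_q$. Then $U$ is an initial segment and $\Prob(|U|\geq j)=g(p_j)$. Since $p_1\geq1/q$, we always have $1\in U$.

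For $j\in U\setminus\{1\}$, put $\kappa_U(j)=p_j/g(p_j)$, and give the remaining mass to $1$. We have $1/L\leq p_j/g(p_j)\leq p_j+q^{-2}$. Hence $\kappa_U(1)\geq p_1-(q-1)q^{-2}\geq q^{-2}\geq 1/L$. Also $\E\kappa_U(j)=p_j$ for $j\geq2$, and therefore for $j=1$. Finally,
\[
\E w^{-R}\leq q^{2R}+\sum_{j\geq2,\ p_j>0}p_j\Bigl(\frac{g(p_j)}{p_j}\Bigr)^{R+1}\leq q^{2R}+q\sup_{0<t\leq1}t\bigl(q^2(1+\log(1/t))\bigr)^{R+1}<\infty.
\]
This proves (a) and (b).

For (c), let $k$ be the number of $j$ with $g(p_j)=1$, and let $\sigma=p_1+\dots+p_k$. Then
\[
\E\log|U|=\sum_{j\geq2}g(p_j)\log\frac j{j-1}\geq\log k+\frac1q\sum_{j>k}g(p_j).
\]
By concavity, $\sum_{j\leq k}p_j\log(1/p_j)\leq\sigma\log(k/\sigma)\leq\log k+1-\sigma$. Thus
\[
\Ent(p)\leq\log k+\sum_{j>k}p_j(1+\log(1/p_j)).
\]
For all $t>0$ we have $t(1+\log(1/t))\leq Lt/q+\exp(-L/q)$. Since $g(p_j)<1$ for $j>k$, the $j$th term of the last sum is therefore at most $g(p_j)/q+\exp(-L/q)$. This proves (c).

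For (d), note that $\Prob(c\notin U)=\sum_jp_j(1-g(p_j))\leq\sum_j\Prob(|U|\geq j)\Prob(|U|<j)$. In each term, one of the two events implies $|U|\neq\ell$.
\end{proof}

\begin{definition}\label{def:randombox}
Let $G$ be uniform in $\calH_n$, and let $Y\subseteq[n]$ have size $y$. For $e$ disjoint from $Y$, let $p_e$ be the conditional law of $G_e$ given $Z_Y$. Let $U_e$ be the random palette of $p_e$ with $L=\infty$, where the thresholds $\theta$ for different $e$ are independent of each other and of $G$. These palettes and the base of $G$ define a random box $\bT_Y$ on $[n]\setminus Y$. For $r<m\leq n-y$ and an $m$-set $S\subseteq[n]\setminus Y$, put
\[
\varepsilon_m(y)=\Prob(\bT_Y[S]\text{ is not admissible}).
\]
\end{definition}

By symmetry, $\varepsilon_m(y)$ does not depend on the choice of $Y$ and $S$. An admissible box on $S$ has size at most $\ex(m,\calH)$, so Lemma \ref{lem:palette}(c) gives
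\begin{equation}\label{eq:ab}
a(y)\leq\E\log|U_e|\leq b(m)+\varepsilon_m(y)\log q.
\end{equation}

\section{Main Results}

We now state the results precisely, followed by the two propositions from which the upper bounds are deduced.

\begin{theorem}[Enumeration]\label{thm:main}
There is $C=C(\calL)$ such that for every hereditary $\calL$-property $\calH$, every $m>r$, and every $n\geq\exp(Cm^{r-1})$,
\[
|\calH_n|\leq \ex(m,\calH)^{\binom nr/\binom mr}\exp(Cn^{r-1}).
\]
\end{theorem}

Taking $m$ as large as the theorem allows gives the following.

\begin{corollary}\label{cor:general}
Let $\calH$ be non-trivial, and let $m=\lfloor(C^{-1}\log n)^{1/(r-1)}\rfloor$. If $m>r$, then
\[
D(n)\leq\binom nr\binom mr^{-1}\Delta(m)+Cn^{r-1}.
\]
In particular, if $\Delta(n)=O(n^{r-\gamma})$ for some $\gamma>0$, then $D(n)=O(n^r/(\log n)^{\gamma/(r-1)})$.
\end{corollary}

\begin{definition}
Let $s\geq1$. We say that $\calH$ has \emph{width at most $s$} if the following holds for every $m>r$ and every base on $[m]$. There is a family of partial colorings, each defined on at most $s$ of the $r$-subsets of $[m]$, such that a structure with this base is in $\calH$ exactly when it extends none of them.
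\end{definition}

A property defined by forbidden substructures of size at most $k$, where $k\geq r$, has width at most $\binom kr$.

\begin{theorem}\label{thm:width}
There is $C'=C'(\calL,s)$ with the following property. If $\calH$ is non-trivial and has width at most $s$, $n\geq C'$, and $\lambda=(\log n)^s$, then
\[
D(n)\leq C'\lambda n^{r-1}\Bigl(1+\sum_{r<m\leq n/\lambda}\frac{\Delta(m)}{m^r}\Bigr).
\]
In particular, if $\Delta(n)=O(n^{r-\gamma})$, then $D(n)=O(n^{r-\gamma}(\log n)^{s\gamma})$ when $0<\gamma<1$, and $D(n)=O(n^{r-1}(\log n)^{s+1})$ when $\gamma=1$.
\end{theorem}

An \emph{$r$-graph} is an $r$-uniform hypergraph. The Tur\'an number $\ex(n,F)$ is the largest number of edges in an $r$-graph on $[n]$ with no copy of $F$, induced or not.

\begin{corollary}\label{cor:cliques}
Let $F$ be an $r$-graph with $s\geq1$ edges in which every two vertices lie in a common edge. Then the number of $F$-free $r$-graphs on $[n]$ is $2^{\ex(n,F)+O(n^{r-1}(\log n)^{s+1})}$.
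\end{corollary}

Parts (a) and (b) of the next theorem show that Theorem \ref{thm:main} is optimal. Part (c) shows that Theorem \ref{thm:width} needs a logarithmic factor when $\gamma=1$.

\begin{theorem}\label{thm:sharp}
Let $c=1/(16r^r)$. There are non-trivial hereditary $\calL$-properties of each of the following kinds.
\begin{enumerate}[(a)]
\item One with $\ex(m,\calH)=1$ for all $m>r$ and $|\calH_n|\geq2^{\binom{n-1}{r-1}}$ for all $n$.
\item For each $m>r$, one with $|\calH_n|\geq\ex(m,\calH)^{\binom nr/\binom mr}2^{\frac14\binom nr-1}$ whenever $m\leq n\leq\exp(cm^{r-1})$.
\item One of width at most $2$ with $\Delta(n)=O(n^{r-1})$ and $D(n)=\Omega(n^{r-1}\log n)$.
\end{enumerate}
\end{theorem}

The rate in Corollary \ref{cor:general} is attained by a single property, so bounded width cannot be omitted from Theorem \ref{thm:width}.

\begin{theorem}\label{thm:slow}
For every $r\geq2$ there is a finite relational language of maximum arity $r$ in which, for every $0<\gamma\leq1$, some non-trivial hereditary property satisfies
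\[
\Delta(n)=\Theta(n^{r-\gamma})\qquad\text{and}\qquad D(n)=\Theta\bigl(n^r/(\log n)^{\gamma/(r-1)}\bigr).
\]
\end{theorem}

Our two main tools use the notation of Section \ref{sec:cond} and Definition \ref{def:randombox}. They are proved in Sections \ref{sec:second} and \ref{sec:fix}.

\begin{proposition}\label{prop:general}
Let $A=2r+6$. There is $C_1=C_1(\calL)>0$ such that if $m>r$, $M\geq\exp(C_1m^{r-1})$ and $0\leq y\leq n-r-M$ are integers, then
\[
\varepsilon_m(y)\leq2M^{-A}+M^{r+1}\bigl(a(y)-a(y+M)\bigr).
\]
\end{proposition}

\begin{proposition}\label{prop:width}
Suppose $\calH$ has width at most $s$. If $q^2\leq L<\infty$, $m>r$ and $0\leq y\leq n-r-m$, then
\[
a(y)\leq b(m)+q\exp(-L/q)+s^2L^s(\log q)\bigl(a(y)-a(y+m)\bigr).
\]
\end{proposition}

\section{Proofs of Main Theorems}

In this section we deduce Theorems \ref{thm:main} and \ref{thm:width} from the two propositions. Implied constants depend only on $\calL$, and also on $s$ in the proof of Theorem \ref{thm:width}.

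\begin{lemma}\label{lem:tail}
Let $m>r$ and $M_0=\lceil\exp(C_1m^{r-1})\rceil$. If $M_0^{r+3}\leq z\leq n-r$, then $a(z)\leq b(m)+O(z^{-2})$.
\end{lemma}

\begin{proof}
Let $M=\lfloor z^{1/(r+3)}\rfloor\geq M_0$ and $\Lambda=M^{r+1}\log q$. For $0\leq j\leq M^{r+2}$, put
\[
u_j=a(jM)-b(m)-2M^{-A}\log q.
\]
By \eqref{eq:ab} and Proposition \ref{prop:general}, for $j<M^{r+2}$ we have $u_j\leq\Lambda(u_j-u_{j+1})$, that is, $u_{j+1}\leq(1-1/\Lambda)u_j$. Since $u_0\leq\log q$, the last term of the sequence is at most $\exp(-M/\log q)\log q=O(M^{-A})$. Hence $a(z)\leq a(M^{r+3})\leq b(m)+O(M^{-A})$. As $A=2(r+3)$, we have $M^{-A}=O(z^{-2})$.
\end{proof}

Lemmas \ref{lem:cond} and \ref{lem:tail} already give an error term $\exp(O(m^{r-1}))n^{r-1}$ in $\log|\calH_n|$. To remove the dependence on $m$, we show that if this bound is close to tight, then nearly all palettes have the same size. In that case they carry very little information.

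\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{thm:main}.}
We may assume $\calH_n\neq\emptyset$. Let $M_0$ be as in Lemma \ref{lem:tail}, and set
\[
\beta=b(m),\qquad x_0=\binom{2^q+1}2m,\qquad x=\max\{x_0,M_0^{r+3}\},\qquad M=\lceil\exp(C_2m^{r-1})\rceil.
\]
Since $r\geq2$, we have $2^{x_0}x^2m^{2r}=\exp(O(m^{r-1}))$. We choose $C_2=C_2(\calL)$ so that $M/(2^{x_0}x^2m^{2r})$ exceeds a sufficiently large constant depending on $\calL$. In particular $M\geq x\geq M_0$. We take $C$ large enough that $n\geq M^{r+6}$.

Among $0,M,\dots,(M^{r+3}-1)M$ there is a number $y$ with $a(y)-a(y+M)\leq M^{-r-3}\log q$. By Proposition \ref{prop:general},
\begin{equation}\label{eq:eps}
\varepsilon_m(y)\leq 1/M.
\end{equation}
Note that $x+y\leq M^{r+4}$, so $x(x+y)\leq n$ and $y\leq n/2$.

Suppose first that $a(y)\leq\beta-1/M$. By Lemma \ref{lem:tail}, $\sum_z(a(z)-\beta)_+\leq x\log q+O(1)$. Applying Lemma \ref{lem:cond}(a) with the sum starting at $0$, we get
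\[
\log|\calH_n|-\binom nr\beta\leq(M\log q+O(1))n^{r-1}-\frac1M\binom{n-y}r\leq O(n^{r-1}),
\]
because $n\geq M^3$. This is the required bound. From now on assume $a(y)>\beta-1/M$. Let $X=[x]$, fix a $y$-set $Y\subseteq[n]\setminus X$, and consider the box $\bT_Y$ with its palettes $U_e$.

\medskip
\emph{Step 1: nearly all palettes have the same size.}
Put $\xi_e=\log|U_e|-\beta$. For $S\subseteq[n]\setminus Y$ with $|S|\geq m$, let $\xi_S$ be the average of $\xi_e$ over $e\subseteq S$. Suppose $|S|=m$. Then $\xi_S\leq0$ whenever $\bT_Y[S]$ is admissible, so $\E(\xi_S)_+\leq(\log q)/M$ by \eqref{eq:eps}. Also $\E\xi_S\geq a(y)-\beta>-1/M$ by \eqref{eq:ab}. Thus $\E|\xi_S|=O(1/M)$. Averaging over $m$-subsets gives the same bound when $|S|>m$.

Given $e$ disjoint from $Y$, choose $W$ with $e\subseteq W\subseteq[n]\setminus Y$ and $|W|=m+r$. Then
\[
\xi_e=\sum_{J\subseteq e}(-1)^{|J|}\binom{|W\setminus J|}r\xi_{W\setminus J}.
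\]
Indeed, the coefficient of $\xi_{e'}$ on the right is $\sum_{J\subseteq e\setminus e'}(-1)^{|J|}$, which is $1$ if $e'=e$ and $0$ otherwise. It follows that $\E|\xi_e|=O(m^r/M)$.

Choose $\ell\in[q]$ with $\log\ell$ closest to $\beta$. We always have $|\xi_e|\geq|\log\ell-\beta|$. The logarithms of distinct elements of $[q]$ differ by at least $1/q$, so $|\xi_e|\geq1/(2q)$ when $|U_e|\neq\ell$. Therefore both $|\log\ell-\beta|$ and $\Prob(|U_e|\neq\ell)$ are $O(m^r/M)$. By Lemma \ref{lem:palette}(d), applied conditionally on $Z_Y$, so is $\Prob(G_e\notin U_e)$.

Call a box \emph{uniform} if all its palettes have size $\ell$. Call an $m$-set $S\subseteq[n]\setminus Y$ \emph{good} if $\bT_Y[S]$ is admissible and uniform and has $G[S]$ as a member. A given $S$ fails to be good with probability $O(m^{2r}/M)$. By the choice of $M$,
\begin{equation}\label{eq:good}
\Prob(S\text{ is not good})\leq2^{-x_0}x^{-2}\qquad\text{and}\qquad\binom mr|\log\ell-\beta|<\log(1+1/q).
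\end{equation}
In particular, an admissible uniform box on $m$ points exists, so $\log\ell\leq\beta$. We also have the following rigidity property.
\begin{itemize}
\item[$(*)$] Two admissible uniform boxes on the same $m$-set, with the same base, cannot differ in exactly one palette.
\end{itemize}
Otherwise their union would be an admissible box of size at least $(1+1/\ell)\ell^{\binom mr}$, which exceeds $\ex(m,\calH)$ by \eqref{eq:good}.

\medskip
\emph{Step 2: the entropy of $Z_X$.}
Let $\Gamma$ be the random variable consisting of
\begin{itemize}
\item the base of $G$,
\item the colors $G_e$ for which $e\cap X\neq\emptyset$ and $|e\cap(X\cup Y)|\geq2$, and
\item the palettes $U_e$ for which $e\cap Y=\emptyset$ and $|e\cap X|\geq2$.
\end{itemize}
Then $\Ent(\Gamma)=O(n^{r-1}+x(x+y)n^{r-2})=O(n^{r-1})$. For each $(r-1)$-set $f\subseteq[n]\setminus(X\cup Y)$, let
\[
G^f=(G_{f\cup\{u\}})_{u\in X}\qquad\text{and}\qquad U^f=(U_{f\cup\{u\}})_{u\in X}.
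\]
Together, $\Gamma$ and the vectors $G^f$ determine $Z_X$.

Fix $f$. Let $E$ be the event that $f\cup X'\cup\{u\}$ is good for all $X'\in\binom{[x_0]}{m-r}$ and all $u\in X\setminus X'$. By \eqref{eq:good}, $E$ fails with probability at most $1/x$. Fix a value of $\Gamma$, and let $\calC$ be the set of values which $U^f$ can take when $\Gamma$ has this value and $E$ holds. We claim that $|\calC|\leq2^q$.

Suppose $\calC$ contains $2^q+1$ distinct vectors. At each coordinate in $[x_0]$, some two of them agree. By the choice of $x_0$, some two of them agree on a set $X'\in\binom{[x_0]}{m-r}$. These two vectors differ at some $u\in X\setminus X'$. Let $S=f\cup X'\cup\{u\}$. Each $r$-subset of $S$ either has the form $f\cup\{v\}$ with $v\in X'\cup\{u\}$, or has at least two points in $X$, in which case its palette is recorded in $\Gamma$. So the two vectors give admissible uniform boxes on $S$, with the same base, which differ only at $f\cup\{u\}$. This contradicts $(*)$ and proves the claim.

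When $E$ holds, each entry of $G^f$ lies in the corresponding entry of $U^f$, which has size $\ell$. Thus, given $\Gamma$ and the event $E$, the vector $G^f$ has at most $2^q\ell^x$ possible values. Conditioning also on whether $E$ holds, we obtain
\[
\Ent(G^f\mid\Gamma)\leq\log2+\log(2^q\ell^x)+\frac1x\cdot x\log q\leq x\beta+O(1).
\]
Summing over $f$ gives $\Ent(Z_X)\leq x\binom{n-x}{r-1}\beta+O(n^{r-1})$.

Finally, Lemma \ref{lem:cond}(a) and Lemma \ref{lem:tail} give
\[
\log|\calH_n|\leq\Ent(Z_X)+\binom{n-x}r\beta+O(n^{r-1})\leq\binom nr\beta+O(n^{r-1}),
\]
since $\beta\geq0$ and $x\binom{n-x}{r-1}+\binom{n-x}r\leq\binom nr$. Increasing $C$ if necessary completes the proof.
\qed

\vspace{3mm}
\noindent{\bf Proof of Theorem \ref{thm:width}.}
Let $L=q\log n$, which is at least $q^2$ for large $n$. Let $\Lambda=\lceil s^2L^s\log q\rceil$, so that $\lambda\leq\Lambda=O(\lambda)$. Put
\[
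\alpha(y)=(a(y)-\log\pi(\calH))_+\qquad\text{and}\qquad\delta(m)=b(m)-\log\pi(\calH)=\binom mr^{-1}\Delta(m)\geq0.
\]
Let $m^*=\lfloor(n-r)/(4\Lambda)\rfloor$, and fix $m$ with $r<m\leq m^*$. By Proposition \ref{prop:width}, the function $u(y)=a(y)-b(m)-q/n$ satisfies $u(y+m)\leq(1-1/\Lambda)u(y)$ whenever $y+m\leq n-r$. Apply this $2\Lambda$ times, starting from $y=2\Lambda m$. Since $u\leq\alpha$ and $(1-1/\Lambda)^{2\Lambda}\leq1/4$, we get
\begin{equation}\label{eq:rec}
\alpha(4\Lambda m)\leq\tfrac14\alpha(2\Lambda m)+\delta(m)+q/n.
\end{equation}
Let $\Sigma=\sum_{y=0}^{n-r}\alpha(y)$. Because $\alpha$ is non-increasing,
\[
2\Lambda\sum_{m=1}^{m^*}\alpha(2\Lambda m)\leq\Sigma\leq4\Lambda\sum_{m=0}^{m^*}\alpha(4\Lambda m).
\]
In the sum on the right, use $\alpha\leq\log q$ for $m\leq r$ and \eqref{eq:rec} for $m>r$. This gives
\[
\Sigma\leq4\Lambda(r+1)\log q+\frac\Sigma2+4\Lambda\sum_{r<m\leq m^*}\delta(m)+q.
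\]
Hence $\Sigma=O\bigl(\lambda(1+\sum_{r<m\leq n/\lambda}\delta(m))\bigr)$. By Lemma \ref{lem:cond}(a), $D(n)\leq(\Sigma+O(1))n^{r-1}$, which proves the first assertion. The others follow by summing $m^{-\gamma}$ over $m\leq n/\lambda$.
\qed

\section{A Second Moment Argument and Proof of Proposition \ref{prop:general}}\label{sec:second}

A given member of a box on $m$ points may have probability as small as $\exp(-\Theta(m^r))$. To reach the threshold $\exp(O(m^{r-1}))$, we look for a forbidden member on all $m$-subsets of a larger set at once. Recall that $A=2r+6$, and let $\rho=1/(4A)$.

\begin{lemma}\label{lem:second}
Let $m>r$, and let $T$ be a box on a set $W$ of size $M\geq4m^4$. For each $e\subseteq W$, let $\kappa_e$ be a distribution whose support is the palette of $e$, and let $w_e$ be its least positive value. Let $\kappa$ be the resulting product distribution on the members of $T$. Call $S\in\binom Wm$ \emph{tame} if
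\[
\prod_{e:\ v\in e\subseteq S}w_e^{-1}\leq M^\rho\qquad\text{for every }v\in S.
\]
If $\calS$ is the family of tame $S$ for which $T[S]$ is not admissible, then
\[
|\calS|\leq\bigl(M^{-A}+2M(1-\kappa(\calH))\bigr)\binom Mm.
\]
\end{lemma}

\begin{proof}
We may assume $|\calS|\geq M^{-A}\binom Mm$. It then suffices to show that $1-\kappa(\calH)\geq1/(2M)$.

For each $S\in\calS$, choose a member $F_S\notin\calH$ of $T[S]$. Let $G'$ have law $\kappa$, and let $E_S$ be the event that $G'[S]=F_S$. This event has positive probability, and it implies $G'\notin\calH$ because $\calH$ is hereditary. Put
\[
N=\frac1{|\calS|}\sum_{S\in\calS}\frac{\mathbf 1_{E_S}}{\Prob(E_S)},
\]
so that $\E N=1$. If $S,S'\in\calS$ and $|S\cap S'|=j$, then independence and tameness give
\[
\frac{\Prob(E_S\cap E_{S'})}{\Prob(E_S)\Prob(E_{S'})}\leq\prod_{e\subseteq S\cap S'}w_e^{-1}\leq M^{\rho j}.
\]
For fixed $S$, the proportion of $S'\in\binom Wm$ with $|S\cap S'|=j$ is at most $\binom mj(m/M)^j\leq(m^2/M)^j$. The proportion within $\calS$ is at most $M^A$ times this bound. Treating $j\leq4A$ and $j>4A$ separately, we find
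\[
\E N^2\leq M^{4A\rho}+\sum_{j>4A}M^A(m^2M^{\rho-1})^j\leq M+\sum_{j>4A}(m^2M^{-1/2})^j\leq2M.
\]
Here we used $M^A\leq M^{j/4}$, $\rho\leq1/4$ and $m^2M^{-1/2}\leq1/2$. By the Cauchy--Schwarz inequality, $\Prob(N>0)\geq1/(2M)$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:general}.}
Let $R=(A+1)/\rho$, and let $K\geq1$ be the corresponding constant in Lemma \ref{lem:palette}(b). Choose $C_1$ so that $\exp(C_1m^{r-1})\geq\max\{4m^4,mK^{m^{r-1}}\}$ for all $m>r$.

Take disjoint $Y,W\subseteq[n]$ of sizes $y$ and $M$. We apply Lemma \ref{lem:second} to $\bT_Y[W]$, where $\kappa_e$ is the distribution $\kappa_{U_e}$ given by Lemma \ref{lem:palette} for $p_e$. Conditionally on $Z_Y$, the numbers $w_e$ are independent. Each point of an $m$-set $S$ lies in at most $m^{r-1}$ of its $r$-subsets. So Markov's inequality for the $R$th moment gives
\[
\Prob(S\text{ is not tame})\leq mK^{m^{r-1}}M^{-\rho R}\leq M^{-A}.
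\]
By Lemma \ref{lem:palette}(a), $\mu=\E(\kappa\mid Z_Y)$ is the product of the distributions $p_e$ for $e\subseteq W$. Given $Z_Y$, the structure $G[W]$ has these marginals and always lies in $\calH$. Therefore \eqref{eq:KL} and Lemma \ref{lem:cond}(b) give
\[
\E(1-\kappa(\calH))=\E(1-\mu(\calH))\leq\binom Mr\bigl(a(y)-a(y+M)\bigr).
\]
Now take expectations in Lemma \ref{lem:second} and add the probability that $S$ is not tame. Since $2M\binom Mr\leq M^{r+1}$, the result follows.
\qed

\section{Fixing Colors and Proof of Proposition \ref{prop:width}}\label{sec:fix}

When the width is bounded, a box can be made admissible by fixing a few colors, even if only an exponentially small part of it lies in $\calH$. The next lemma is the disjoint clauses argument for CNF formulas (compare \cite{Hi,Tr}), stated for general product measures.

\begin{lemma}\label{lem:fix}
Let $\kappa$ be a product distribution on a finite product $\prod_iU_i$, in which every element of every $U_i$ has marginal probability at least $1/L$. Let $\calA$ be the set of points which extend no member of a given family of partial assignments, each defined on at most $s$ coordinates. If $\kappa(\calA)\geq\exp(-t)$, then one can fix the values of at most $s^2L^st$ coordinates so that every completion lies in $\calA$.
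\end{lemma}

\begin{proof}
We may discard forbidden assignments which use values outside the sets $U_i$. The empty assignment is not forbidden, as $\calA\neq\emptyset$. This settles the case $s=0$, and we proceed by induction.

Take a maximal family of forbidden assignments with pairwise disjoint domains, say $N$ of them. By independence, $\exp(-t)\leq(1-L^{-s})^N$, so $N\leq L^st$. By averaging, we can fix the at most $sN$ coordinates in these domains so that $\calA$ has conditional measure at least $\exp(-t)$. By maximality, each forbidden assignment involves a fixed coordinate. So on the remaining coordinates, $\calA$ is defined by forbidden assignments of size at most $s-1$. By induction, the total number of coordinates we need to fix is at most $sL^st+(s-1)^2L^{s-1}t\leq s^2L^st$.
\end{proof}

\noindent{\bf Proof of Proposition \ref{prop:width}.}
Take disjoint $Y,W\subseteq[n]$ of sizes $y$ and $m$, and fix a value of $Z_Y$. Let $G'$ have the conditional law of $G[W]$. Its base is constant. Let $p_e$ be the law of $G'_e$, and let $\tau$ be the total correlation of $(G'_e)_{e\subseteq W}$. By Lemma \ref{lem:cond}(b), it is enough to prove that
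\begin{equation}\label{eq:round}
\sum_{e\subseteq W}\Ent(p_e)\leq\log\ex(m,\calH)+\binom mrq\exp(-L/q)+s^2L^s\tau\log q,
\end{equation}
and then average over $Z_Y$.

For each $e$, consider the pair formed by the random palette of $p_e$ with parameter $L$ and a color drawn from the distribution which Lemma \ref{lem:palette} assigns to that palette. The color has law $p_e$. Given $G'$, draw palettes $U_e$ independently, each from the conditional law of the palette given that the color equals $G'_e$. Then $(U_e,G'_e)$ has the law of the pair above.

Write $U=(U_e)_e$, and let $\kappa^U$ be the product of the distributions $\kappa_{U_e}$. We regard $\kappa^U$ as a distribution on the box with palettes $U_e$ and the base of $G'$. Let $\nu^U$ be the conditional law of $G'$ given $U$. By conditional independence and subadditivity,
\begin{align*}
\Ent(G')-\Ent(G'\mid U)=\Ent(U)-\sum_e\Ent(U_e\mid G'_e)&\leq\sum_e\bigl(\Ent(U_e)-\Ent(U_e\mid G'_e)\bigr)\\
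&=\sum_e\bigl(\Ent(G'_e)-\Ent(G'_e\mid U_e)\bigr).
\end{align*}
Consequently,
\[
\E\KL(\nu^U\|\kappa^U)=\sum_e\Ent(G'_e\mid U_e)-\Ent(G'\mid U)\leq\tau.
\]
Since $\nu^U(\calH)=1$, inequality \eqref{eq:KL} shows that $t(U)=-\log\kappa^U(\calH)$ satisfies $\E t(U)\leq\tau$.

By Lemma \ref{lem:palette}(b), the bound on the width, and Lemma \ref{lem:fix}, the box becomes admissible after at most $s^2L^st(U)$ palettes are reduced to a single color. Thus
\[
\log\ex(m,\calH)\geq\sum_e\log|U_e|-s^2L^st(U)\log q.
\]
Taking expectations and using Lemma \ref{lem:palette}(c) gives \eqref{eq:round}.
\qed

\section{Hypergraphs}

In this section we prove Corollary \ref{cor:cliques} and Theorem \ref{thm:sharp}. We regard an $r$-graph as an $\calL$-structure by interpreting one $r$-ary symbol as the edge relation and all other symbols as empty. A box of $r$-graphs uses only two colors, edge and non-edge.

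\vspace{3mm}
\noindent{\bf Proof of Corollary \ref{cor:cliques}.}
The class $\calH$ of $F$-free $r$-graphs has width at most $s$. In an admissible box, the sets with two available colors form an $F$-free $r$-graph. Conversely, the spanning subgraphs of an $F$-free $r$-graph form an admissible box. So $\ex(m,\calH)=2^{\ex(m,F)}$ for $m>r$.

Since every two vertices of $F$ lie in an edge, a blow-up of an $F$-free $r$-graph is $F$-free. Hence $\ex(tm,F)\geq t^r\ex(m,F)$ for all $t$. Letting $t\to\infty$ gives $\ex(m,F)\leq(m^r/r!)\log_2\pi(\calH)$, so $\Delta(m)=O(m^{r-1})$. The corollary now follows from Theorem \ref{thm:width} and the inequalities $\ex(n,\calH)\leq|\calH_n|\leq\ex(n,\calH)\exp(D(n))$.
\qed

\begin{lemma}\label{lem:marked}
Let $c=1/(16r^r)$, $m>r$ and $2\leq n\leq\exp(cm^{r-1})$. Mark the $r$-subsets of $[n]$ independently, each with probability at least $1/2$. With probability at least $1/2$, every $m$-subset of $[n]$ contains at least $\frac14\binom mr$ marked sets.
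\end{lemma}

\begin{proof}
By Hoeffding's inequality and $\binom mr\geq(m/r)^r$, a given $m$-set fails with probability at most $\exp(-\frac18\binom mr)\leq\exp(-2cm^r)\leq n^{-2m}$. There are at most $n^m$ such sets.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:sharp}.}
(a) Let $\calH$ consist of the $r$-graphs in which every $(r+1)$-set spans an even number of edges. On more than $r$ points, changing a single color destroys this property. So $\ex(m,\calH)=1$ for $m>r$. Given a family $J\subseteq\binom{[n-1]}{r-1}$, take as edges the $r$-subsets of $[n]$ which contain an odd number of members of $J$. Inside an $(r+1)$-set, each $(r-1)$-set lies in exactly two $r$-sets, so this $r$-graph is in $\calH_n$. Its edges through $n$ determine $J$. Hence $|\calH_n|\geq2^{\binom{n-1}{r-1}}$.

(b) Let $\calH$ consist of the $r$-graphs in which every $m$-set spans at least $\frac14\binom mr$ edges. In an admissible box on $[m]$, each edge of the member with fewest edges has a palette of size one. Therefore $\ex(m,\calH)\leq2^{\frac34\binom mr}$. By Lemma \ref{lem:marked}, $|\calH_n|\geq2^{\binom nr-1}$ in the stated range.

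(c) Let $\calH$ consist of the $r$-graphs in which no two edges share $r-1$ vertices. It has width at most $2$. Its members have $O(n^{r-1})$ edges, so $\pi(\calH)=1$ and $\Delta(n)=O(n^{r-1})$. Choose $N=\lfloor\binom nr/(2rn)\rfloor$ edges one at a time. Each chosen edge excludes at most $rn$ sets, so there are at least $\frac12\binom nr$ options at every step. Thus $|\calH_n|\geq(\frac12\binom nr)^N/N!\geq(rn)^N$.
\qed

\section{Weighted Structures}

In this section we prove Theorem \ref{thm:slow}. We use integer weight matrices whose largest densities decrease to a limit without reaching it. This is the non-jumping phenomenon, found by Frankl and R\"odl \cite{FR} for hypergraphs and by R\"odl and Sidorenko \cite{RS} for multigraphs. We need an explicit example with a known rate of convergence.

\subsection{The weights}

For $t\geq2$, let $\omega_t$ be the symmetric $t\times t$ matrix of the quadratic form
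\[
z^{\top}\omega_tz=6\Bigl(\sum_{i=1}^tz_i\Bigr)^2+z_1^2-\sum_{i=1}^{t-1}(z_{i+1}-2z_i)^2.
\]
Its $(i,j)$ entry lies in $\{1,3,5\}$ if $i=j$, equals $8$ if $|i-j|=1$, and equals $6$ otherwise. A \emph{$t$-weighting} of $V$ is a function on $\binom V2$ of the form $h(uv)=\omega_t(\phi(u),\phi(v))$, where $\phi:V\to[t]$ is any labeling. For $e\in\binom Vr$, let $h(e)$ be the sum of $h(uv)$ over the pairs in $e$. Then $1\leq h(e)\leq8\binom r2$. Put $N=6\binom r2$.

\begin{lemma}\label{lem:weights}
Every $t$-weighting of $[n]$ satisfies
\[
\sum_eh(e)\leq N(1+4^{-t})\binom nr+O(n^{r-1}),
\]
where the implied constant depends only on $r$. Some $t$-weighting of $[n]$ satisfies $\sum_eh(e)\geq(N+4^{-t})\binom nr$.
\end{lemma}

\begin{proof}
Let $z$ be a probability vector, and put $d_i=z_{i+1}-2z_i$. Then $z_1=2^{1-t}z_t-\sum_{i<t}2^{-i}d_i$. By the Cauchy--Schwarz inequality,
\[
z_1^2\leq\Bigl(\frac23+\sum_{i<t}4^{-i}\Bigr)\Bigl(\frac32\,4^{1-t}z_t^2+\sum_{i<t}d_i^2\Bigr)\leq6\cdot4^{-t}+\sum_{i<t}d_i^2.
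\]
So $z^\top\omega_tz\leq6(1+4^{-t})$. Taking $z_i=|\phi^{-1}(i)|/n$ gives $\sum_{uv}h(uv)\leq3(1+4^{-t})n^2$. The first claim follows, since $\sum_eh(e)=\binom{n-2}{r-2}\sum_{uv}h(uv)$ and $\binom{n-2}{r-2}\binom n2=\binom r2\binom nr$.

For the second claim, label the points independently, using label $i$ with probability $2^{i-1}/(2^t-1)$. Then each pair has expected weight $6+(2^t-1)^{-2}\geq6+4^{-t}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slow}}

The language has binary symbols $P_1,\dots,P_8$ and $r$-ary symbols $R_i$ for $1\leq i\leq8\binom r2$. Let $\eta=2^{-8\binom r2}$ and $m_t=\lceil4^{t/\gamma}\rceil$. Fix $t_0\geq2$ with $N4^{-t_0}\leq\eta/4$ and $m_{t_0}>r$. For $t\geq t_0$, let $\calH^t$ be the class of structures which have a $t$-weighting $h$ such that
\begin{enumerate}[(i)]
\item $P_i(u,v)$ holds exactly when $u\neq v$ and $h(uv)=i$;
\item each $R_i$ is the edge relation of an $r$-graph, all of whose edges $e$ satisfy $h(e)\geq i$;
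\item every $m_t$-set contains at least $\frac14\binom{m_t}r$ \emph{marked} $r$-sets, where a set is marked if it is an edge of some $R_i$.
\end{enumerate}
Then $\calH=\bigcup_{t\geq t_0}\calH^t$ is hereditary. For a fixed $h$, conditions (i) and (ii) define a box in which $e$ has $2^{h(e)}$ colors.

\medskip
\emph{A lower bound on $\ex(n,\calH)$.}
Take the least $t\geq t_0$ with $m_t>n$. Then $4^{-t}=\Omega(n^{-\gamma})$, and (iii) is vacuous on $[n]$. By Lemma \ref{lem:weights}, $\log_2\ex(n,\calH)\geq N\binom nr+\Omega(n^{r-\gamma})$.

\medskip
\emph{An upper bound on $\ex(n,\calH)$.}
Consider an admissible box on $[n]$ with palettes $U_e$. We first arrange that all its members have the same weighting $h$. If $r\geq3$ this is automatic, since $h$ is determined by the base.

If $r=2$, call a pair \emph{variable} if its palette allows two values of $h$. Take a member in which no variable pair has weight $6$, and let $\phi$ be a labeling which gives its weighting. Suppose $uv$ and $uv'$ are distinct variable pairs with $\phi(v)=\phi(v')$. Then $h(vv')$ is odd and $h(uv)=h(uv')$. By changing only the color of $uv$, we get a member in which $h(vv')$ is odd but $h(uv)\neq h(uv')$. No weighting has this property, because an odd weight forces equal labels. So the points joined to $u$ by variable pairs have distinct labels, all within $1$ of $\phi(u)$. Hence there are at most $3n/2$ variable pairs. Fixing their colors makes $h$ constant and divides the size of the box by at most $\exp(O(n))$.

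Now call $e$ \emph{full} if $|U_e|=2^{h(e)}$. If $e$ is not full, then $\log_2|U_e|\leq\log_2(2^{h(e)}-1)\leq h(e)-\eta$. The box has a member in which no full set is marked, and this member lies in $\calH^t$ for some $t\geq t_0$. In particular, $h$ is a $t$-weighting. If $n<m_t$, then $4^{-t}<n^{-\gamma}$, and Lemma \ref{lem:weights} gives
\[
\sum_e\log_2|U_e|\leq\sum_eh(e)\leq N\binom nr+O(n^{r-\gamma}).
\]
If $n\geq m_t$, then averaging (iii) shows that at least a quarter of the $r$-sets are marked, and so are not full. In this case
\[
\sum_e\log_2|U_e|\leq\Bigl(N+N4^{-t}-\frac\eta4\Bigr)\binom nr+O(n^{r-1})\leq N\binom nr+O(n^{r-1}).
\]
Together with the lower bound, this shows that $\pi(\calH)=2^N$ and $\Delta(n)=\Theta(n^{r-\gamma})$.

\medskip
\emph{The size of $\calH_n$.}
Let $c$ be as in Lemma \ref{lem:marked}, and take the least $t\geq t_0$ with $n\leq\exp(cm_t^{r-1})$. Then $4^{-t}=\Omega((\log n)^{-\gamma/(r-1)})$. Fix a $t$-weighting of $[n]$ with $\sum_eh(e)\geq(N+4^{-t})\binom nr$, and choose uniformly among the structures satisfying (i) and (ii). The $r$-sets are marked independently, each with probability $1-2^{-h(e)}\geq1/2$. By Lemma \ref{lem:marked}, at least half of these structures satisfy (iii). Therefore
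\[
\log_2|\calH_n|\geq(N+4^{-t})\binom nr-1,
\]
and $D(n)=\Omega(n^r/(\log n)^{\gamma/(r-1)})$. Corollary \ref{cor:general} gives the matching upper bound.
\qed

\section{Concluding Remarks}

We close with two questions. For properties of bounded width, Theorem \ref{thm:width} shows that for each $\alpha\geq r-1$ the bounds $D(n)\leq n^{\alpha+o(1)}$ and $\Delta(n)\leq n^{\alpha+o(1)}$ are equivalent. The property in Theorem \ref{thm:sharp}(a) has width at most $r+1$, so this equivalence fails for $\alpha<r-1$. We have no reason to think that our power of the logarithm is optimal.

\begin{question}
Is there a constant $k$, independent of the width, such that every non-trivial property of bounded width with $\Delta(n)=O(n^{r-1})$ satisfies $D(n)=O(n^{r-1}(\log n)^k)$?
\end{question}

The properties in Theorem \ref{thm:slow} use several relation symbols. By \cite{ABBM}, no property of graphs behaves in this way.

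\begin{question}
For $r\geq3$ and $0<\gamma\leq1$, is there a hereditary property of $r$-graphs which satisfies the conclusion of Theorem \ref{thm:slow}?
\end{question}

\end{document}
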